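\documentclass{amsart}
\usepackage{amssymb,esint}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lm}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\RQ}{\mathcal R}

\title[The sharp range of uniqueness]{The sharp range of uniqueness for Poincar\'e-Sobolev extremals in terms of the spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gamma=1-\lambda_1/\lambda_2$ be the relative spectral gap of the $p$-Laplacian on a bounded connected open set $\Omega\subset\R^N$. We prove that the extremals of the embedding $W^{1,p}_0(\Omega)\hookrightarrow L^q(\Omega)$ are unique, up to a multiplicative constant, as long as
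\[
0\le q-p\le \frac{p\,\min\{p,2\}}{N}\,\frac{\gamma}{\log(1/\gamma)+C}.
\]
For $1<p\le2$ no regularity is needed and $C=C(N,p)$. For $p>2$ the set is Lipschitz and $C$ also depends on its Lipschitz character. The range is optimal up to the value of $C$, and for no $p>2$ can the dependence on the Lipschitz character be removed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
Let $N\ge2$ and $1<p<\infty$. A \emph{domain} is a bounded connected open subset of $\R^N$. For $p\le q<p^*$, where $p^*=Np/(N-p)$ if $p<N$ and $p^*=\infty$ otherwise, we set
\[
\lambda_{p,q}(\Omega)=\inf\Big\{\int_\Omega|\nabla u|^p\,:\,u\in W^{1,p}_0(\Omega),\ \|u\|_q=1\Big\}.
\]
This constant is \emph{simple} if the minimizer is unique up to sign. For $q>p$, a multiple of each minimizer solves the Lane-Emden problem
\begin{equation}\label{LE}
-\Delta_pu=u^{q-1},\qquad u>0\ \text{ in }\Omega,\qquad u\in W^{1,p}_0(\Omega).
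\end{equation}
We are interested in the size of the threshold
\[
\overline q(\Omega)=\sup\big\{Q\in[p,p^*)\,:\,\lambda_{p,q}(\Omega)\text{ is simple for all }q\in[p,Q]\big\}.
\]
Write $\RQ(w)=\|\nabla w\|_p^p/\|w\|_p^p$, $\lambda_1(\Omega)=\lambda_{p,p}(\Omega)$ and
\[
\lambda_2(\Omega)=\inf\big\{\max\{\RQ(w_1),\RQ(w_2)\}\,:\,w_i\in W^{1,p}_0(\Omega)\setminus\{0\},\ w_1w_2=0\big\}.
\]
On a domain, $\lambda_2>\lambda_1$ is the second eigenvalue of the $p$-Laplacian, and the infimum is attained by the positive and negative parts of an eigenfunction \cite{AT,JL}. We shall compare $\overline q(\Omega)-p$ with the scale invariant gap
\[
\gamma(\Omega)=1-\frac{\lambda_1(\Omega)}{\lambda_2(\Omega)}\in(0,1).
\]

\subsection{Previous results}
Simplicity holds for $q=p$ \cite{Lq} and, in a ball, for all subcritical $q$ \cite{AY}. For each $q>p$ it fails in thin spherical shells \cite{Ka,Na}. For $p=2$, the inequality $\overline q>2$ goes back to a linearization argument of Lin \cite{Lin}, and it holds in every domain \cite[Proposition 4.3]{BF}.

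Brasco and Lindgren \cite[Theorem 1.1]{BL} proved that $\overline q(\Omega)>p$ when $p>2$ and $\partial\Omega$ is of class $C^{1,\alpha}$. In $C^2$ domains, their method was extended to all positive solutions by Ke \cite{Ke} for $p>2$, and by He and Ke \cite{HK} for $3/2<p<2$. These proofs argue by compactness as $q\searrow p$, so they give no estimate of $\overline q$.

\subsection{Main results}
We set $m=\min\{p,2\}$. For $M\ge1$, we write $\Omega\in\mathcal L(M)$ if, in every ball of radius $\lambda_1(\Omega)^{-1/p}/M$ centered on $\partial\Omega$, the domain coincides with a rotated epigraph of an $M$-Lipschitz function. This class is scale invariant and puts no restriction on volume or diameter. Every Lipschitz domain belongs to some $\mathcal L(M)$.

\begin{teo}\label{main}
Let $\Omega\subset\R^N$ be a domain and $\gamma=\gamma(\Omega)$. If $p>2$, assume that $\Omega\in\mathcal L(M)$. Then
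\begin{equation}\label{bound}
\overline q(\Omega)-p\ \ge\ \frac{m\,p}{N}\,\frac{\gamma}{\log(1/\gamma)+C},
\end{equation}
where $C=C(N,p)>0$ if $1<p\le2$, and $C=C(N,p,M)>0$ if $p>2$.
\end{teo}

This contains \cite[Theorem 1.1]{BL}. Neither the logarithm nor the factor $mp/N$ can be improved.

\begin{teo}\label{sharp}
Let $1<p<\infty$. There are constants $C,M$, depending only on $N$ and $p$, with the following property. For every small $\gamma_0>0$ there is a domain $\Omega$, belonging to $\mathcal L(M)$ if $p\ge2$, such that
\[
\gamma(\Omega)\ge\gamma_0\qquad\text{and}\qquad\overline q(\Omega)-p\le\frac{m\,p}{N}\,\frac{\gamma_0}{\log(1/\gamma_0)-C}.
\]
\end{teo}

The next result shows that \eqref{bound} holds with a constant independent of the domain \emph{if and only if} $p\le2$.

\begin{teo}\label{counter}
Let $p>2$. There are $\theta>1$ and Lipschitz domains $\Omega_n\subset\R^N$ such that $\gamma(\Omega_n)\to0$ and $\overline q(\Omega_n)-p\le\gamma(\Omega_n)^\theta$.
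\end{teo}

We also obtain an explicit range for arbitrary positive solutions.

\begin{coro}\label{all}
Let $1<p<\infty$ and $\Omega\in\mathcal L(M)$. Let $D$ be the geodesic diameter of $\Omega$, multiplied by $\lambda_1(\Omega)^{1/p}$. There is $c=c(N,p,M)>0$ such that \eqref{LE} has exactly one solution whenever $0<q-p\le c\,\gamma(\Omega)/D$.
\end{coro}

\begin{oss}
Theorem \ref{main} is optimal among domains with a given gap, but not for each single domain, as the ball shows. We do not claim that Corollary \ref{all} is optimal. For $p>2$, we do not determine the best bound in terms of $\gamma$ outside the classes $\mathcal L(M)$.
\end{oss}

\subsection{Some comments on the proof}
We do not linearize. Given two solutions $u\ne v$ of \eqref{LE}, we build from $(1-v/u)_+$ and $(1-u/v)_+$ two competitors for $\lambda_2$, and obtain
\[
\lambda_2\le\big(1+C(q-p)\big)\max\{\|u\|_\infty,\|v\|_\infty\}^{q-p}.
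\]
For $p=2$ this follows at once by testing with $(u-v)_\pm$. In general we use a variant of the test functions of D\'iaz and Sa\'a \cite{DSa} and Lindqvist \cite{Lq}. For extremals, the right-hand side is controlled by the entropy of the first eigenfunction. The gap bounds this entropy by $(N/m)\log(1/\gamma)+C$, which explains the form of \eqref{bound}.

For $p>2$, these test functions only control a quadratic form with the degenerate weight $|\nabla\log u|^{p-2}$. Chen and Hauer \cite{CH} bound the spectral gap from below by such a form, whereas we need a bound from above. We obtain it by regularizing on Whitney balls. As in \cite{BL}, the critical set is treated by the method of Damascelli and Sciunzi \cite{DS}. That method degenerates where $u^{q-p}$ is small, and there we use a refined Kato inequality (compare \cite{FMP}).

The examples of Theorem \ref{sharp} are dumbbells, in the spirit of Dancer \cite{Da}, with one large perforated room.

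\subsection{Plan of the paper}
Section \ref{s2} collects the tools, and Section \ref{s3} contains the estimate for two solutions. Theorem \ref{main} and Corollary \ref{all} are proved in Section \ref{s4}, and Theorems \ref{sharp} and \ref{counter} in Section \ref{s5}. The proofs of two weighted inequalities are postponed to Appendix \ref{sA}.

\section{Preliminaries}\label{s2}

\subsection{Notation}
We set $\eps=q-p$ and $q_0=p+p/(2N)$, and from now on $p\le q\le q_0$. The positive constants $c,C$ depend on $N,p$, and also on $M$ whenever $\Omega\in\mathcal L(M)$ is assumed. We write $d=\operatorname{dist}(\cdot,\partial\Omega)$, and $f_B$ for the mean of $f$ on $B$. Functions in $W^{1,p}_0$ are extended by zero. We set
\[
\D(\xi,\eta)=|\xi+\eta|^p-|\xi|^p-p\,|\xi|^{p-2}\xi\cdot\eta,\qquad\xi,\eta\in\R^N.
\]
It is standard that both $\D(\xi,\eta)$ and $(|\xi+\eta|^{p-2}(\xi+\eta)-|\xi|^{p-2}\xi)\cdot\eta$ are comparable to $(|\xi|+|\eta|)^{p-2}|\eta|^2$.

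\subsection{Basic properties}
We use freely the comparison principle, the Harnack and weak Harnack inequalities, the local boundedness of subsolutions and the boundary H\"older estimates \cite{MZ}, as well as the $C^{1,\alpha}$ estimates \cite{DB,Lie}. The following facts, valid for all $p>1$ and all domains, are Lemmas 2.1, 2.2 and Proposition 2.4 of \cite{BL}.
\begin{itemize}
\item Extremals have constant sign.
\item The difference of two distinct solutions of \eqref{LE} changes sign.
\item A positive solution $u\in W^{1,p}_0(\Omega)$ of $-\Delta_pu=\lambda u^{q-1}$ is bounded, with
\begin{equation}\label{Linf}
\|u\|_\infty\le C\big(\lambda^{N/(pq)}\|u\|_q\big)^{pq/(pq-\eps N)}.
\end{equation}
\end{itemize}

Let $u>0$ solve $-\Delta_pu=Vu^{p-1}$ with $V$ bounded, and let $0\le w=ug\in W^{1,p}_0$. Picone's identity \cite{AH} gives
\begin{equation}\label{pic}
\int|\nabla w|^p-\int Vw^p\ \ge\ \int\D(g\nabla u,u\nabla g).
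\end{equation}
Equality holds when $ug^p$ is an admissible test function, for instance if $u\in W^{1,p}_0$, $g$ is bounded and $u\nabla g\in L^p$. The general inequality follows by density and Fatou's Lemma.

\begin{lm}\label{entropy}
If $\Omega$ is a domain with $\lambda_1(\Omega)=1$, then $\lambda_{p,q}(\Omega)\le e^{C\eps}\,\gamma(\Omega)^{-N\eps/(mp)}$, with $C=C(N,p)$.
\end{lm}

\begin{proof}
Let $\varphi$ be the positive first eigenfunction with $\|\varphi\|_p=1$, and let $h=-\int\varphi^p\log\varphi^p$. Jensen's inequality gives $\int\varphi^q\ge e^{-\eps h/p}$. Suppose that $\int|x-x_0|\,\varphi^p\le\rho$ for some $x_0$ and some $\rho\ge1$. Gibbs' inequality, with the probability density $c\rho^{-N}e^{-|x-x_0|/\rho}$, gives $h\le N\log(C\rho)$. Using $\varphi$ as a competitor, we get, whatever the value of $\lambda_1$,
\begin{equation}\label{moment}
\lambda_{p,q}(\Omega)\le\lambda_1(\Omega)\,(C\rho)^{N\eps/p}.
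\end{equation}

To find $\rho$, fix $i$ and choose $t$ so that the two functions $\varphi\,(x_i-t)_\pm$ have the same $L^p$ norm $S$. For one choice $g=(x_i-t)_\pm$ we have $\RQ(\varphi g)\ge\lambda_2\ge1+\gamma$. Testing the equation with $\varphi g^p$ gives $\|g\nabla\varphi\|_p\le C(1+S)$. By the equality in \eqref{pic} and H\"older's inequality,
\[
\gamma S^p\le\int\D(g\nabla\varphi,\varphi\nabla g)\le C(1+S)^{p-m}.
\]
Thus $S\le C\gamma^{-1/m}$, and we may take $\rho=C\gamma^{-1/m}$.
\end{proof}

\subsection{Uniform estimates}
Let $\Omega\in\mathcal L(M)$ and $\lambda_1(\Omega)=1$. Then $d\le C$, and $\Omega$ contains a ball of radius $c$, so that $\lambda_2(\Omega)\le C$. The Lipschitz condition and the bound on $d$ give the Hardy and Poincar\'e inequalities in $W^{1,2}_0(\Omega)$ and $W^{1,p}_0(\Omega)$, with constants depending only on $N,p,M$. In the rest of this section we assume
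\begin{equation}\label{H}
p>2,\quad\Omega\in\mathcal L(M),\quad\lambda_1(\Omega)=1,\quad u\text{ solves \eqref{LE}},\quad V:=u^\eps\le\lambda_2(\Omega).
\end{equation}
We put $\omega=|\nabla\log u|$, so that $|\nabla V|=\eps V\omega$.

\begin{lm}\label{omega}
We have $\omega\le C/d$ in $\Omega$. Moreover, $\omega\ge c/d$ in $\{d\le d_0\}$ for some $d_0=d_0(N,p,M)>0$.
\end{lm}

\begin{proof}
The upper bound follows from Harnack's inequality and the interior gradient estimate. For the lower bound we use a result of Lewis and Nystr\"om \cite[Lemma 4.28]{LN}. Let $U>0$ be $p$-harmonic in the part of a Lipschitz domain lying in a ball $B_{2r}(y)$, where $y$ is a boundary point and $r$ is below the Lipschitz radius. If $U$ vanishes continuously on the boundary portion, then $|\nabla U|\ge cU/d$ in the part lying in $B_{cr}(y)$. Here $c$ depends only on $N,p$ and the Lipschitz constant.

Suppose that the lower bound fails along a sequence $(\Omega_k,u_k,x_k)$, so that $d(x_k)\to0$ and $d(x_k)\omega(x_k)\to0$. Rescale around the boundary point nearest to $x_k$, so that $d(x_k)=1$ and $u_k(x_k)=1$. The potentials tend to zero uniformly. Up to rotations and a subsequence, the domains converge to an $M$-Lipschitz epigraph.

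Harnack chains give $u_k\le C_Rd^{-a}$ in $B_R$, for some $a=a(N,p,M)>0$. Hence $\int_{B_R}u_k^{1/(2a)}\le C_R$. Since $u_k$ is a subsolution in $\R^N$, it is uniformly bounded in $B_{R/2}$. By the boundary H\"older and interior $C^{1,\alpha}$ estimates, a subsequence converges to a positive $p$-harmonic function on the epigraph. This limit vanishes continuously on the boundary and has a critical point. This contradicts the quoted result, applied with $r$ large to truncations of the epigraph.
\end{proof}

\subsection{Weighted inequalities}
The next two lemmas are proved in Appendix \ref{sA}. They concern the regions where $V$ is, respectively, bounded below and small.

\begin{lm}\label{poinc}
Let $B=B_r(x)$ with $r\le d(x)/10$, and suppose that $V\ge V_0>0$ at some point of $B$. Then, with $C$ depending also on $V_0$,
\[
\int_B|f-f_B|^2\le C\,d(x)^p\int_B\omega^{p-2}|\nabla f|^2\qquad\text{for every }f\in W^{1,1}(B).
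\]
\end{lm}

\begin{lm}\label{tail}
There are $\theta_0,V_1>0$, depending only on $N,p,M$, such that every locally Lipschitz function $G$ on $\Omega$ that vanishes on $\{V>V_1\}$ satisfies
\[
\int V^{1-\theta_0}G^2\le C\,E(G),\qquad\text{where }E(G)=\int\omega^{p-2}|\nabla G|^2+\int\omega^pG^2.
\]
\end{lm}

\section{Two solutions and the second eigenvalue}\label{s3}

\begin{prop}\label{key}
Let $\Omega$ be as in Theorem \ref{main}. There are $\eps_0,C>0$, with the same dependence as the constant there, such that the following holds. If $0<\eps\le\eps_0$ and $u\ne v$ solve \eqref{LE}, then
\[
\lambda_2(\Omega)\le(1+C\eps)\,\Lambda,\qquad\text{where }\Lambda=\max\{\|u\|_\infty,\|v\|_\infty\}^\eps.
\]
\end{prop}

\begin{proof}
We may assume that $\lambda_1=1$ and $\Lambda\le\lambda_2$. Testing the equation with $u$ shows that $\Lambda\ge1$. Put $V=u^\eps$, $\omega=|\nabla\log u|$ and $F=(1-v/u)_+$. Then $F\not\equiv0$, and $u\nabla F\in L^p$.

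\smallskip\noindent\emph{Part 1: an energy estimate.} We claim that
\begin{equation}\label{energy}
\int u^p(\omega+|\nabla F|)^{p-2}|\nabla F|^2\le C\eps\,W,\qquad\text{where }W=\int Vu^pF^2.
\end{equation}
For $\delta>0$ and $\sigma\in(0,1)$, set
\[
t=\frac{v+\delta}{u+\delta},\quad S=(u+\delta)^pt^\sigma(1-t)_+,\quad a=\nabla\log(u+\delta),\quad b=\nabla\log(v+\delta).
\]
Test the equation of $u$ with $S/(u+\delta)^{p-1}$, that of $v$ with $S/(v+\delta)^{p-1}$, and subtract. Both test functions are Lipschitz functions of $(u,v)$ vanishing at $(0,0)$, so they are admissible. The gradient terms give the integrand
\[
(|a|^{p-2}a-|b|^{p-2}b)\cdot\nabla S-(p-1)S\,(|a|^p-|b|^p).
\]
It vanishes a.e.\ on $\{u\le v\}$, and on $\{u>v\}$ it equals
\[
(u+\delta)^p\,t^\sigma\big[(1-t)(D_1-\sigma D_2)+tD_2\big],
\]
where $D_1=\D(b,a-b)$ and $D_2=(|a|^{p-2}a-|b|^{p-2}b)\cdot(a-b)$. For $\sigma=\sigma(p)$ small, the bracket is at least $c(|a|+|a-b|)^{p-2}|a-b|^2$. We let $\delta\to0$, using Fatou's Lemma and dominated convergence. With $t,a,b$ now taken at $\delta=0$,
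\[
c\int_{\{u>v\}}u^pt^\sigma(|a|+|a-b|)^{p-2}|a-b|^2\le\int_{\{u>v\}}Vu^p\,t^\sigma(1-t^\eps)(1-t).
\]
On the right, $t^\sigma(1-t^\eps)\le\eps t^\sigma\log(1/t)\le\eps(1-t)/\sigma$. On the left, $|\nabla F|=t|a-b|$ gives
\[
(\omega+|\nabla F|)^{p-2}|\nabla F|^2\le t^m(|a|+|a-b|)^{p-2}|a-b|^2.
\]
Since $t^m\le t^\sigma$, this proves \eqref{energy}.

\smallskip\noindent\emph{Part 2: the case $p\le2$.} Take $g=F^{2/p}$ and $w=ug$. Since $F\le1$ and $p\le2$, on $\{F>0\}$ we have
\[
\D(g\nabla u,u\nabla g)\le Cu^p\Big(\omega+\frac{|\nabla F|}{F}\Big)^{p-2}|\nabla F|^2\le Cu^p(\omega+|\nabla F|)^{p-2}|\nabla F|^2.
\]
The equality in \eqref{pic} and \eqref{energy} give $\RQ(w)\le(1+C\eps)\Lambda$. Exchanging $u$ and $v$ produces a second function with the same bound, vanishing on $\{u\ge v\}$. This concludes the proof for $p\le2$.

\smallskip\noindent\emph{Part 3: removing the region where $V$ is small.} From now on $p>2$, so \eqref{H} holds. Put $\E(f)=\int u^p\omega^{p-2}|\nabla f|^2$. If $f$ is bounded and $u\nabla f\in L^p$, testing the equation with $uf^2$ gives
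\begin{equation}\label{cacc}
\int u^p\omega^pf^2\le2\int Vu^pf^2+4\,\E(f).
\end{equation}
By \eqref{energy}, we have $\E(F)\le C\eps W$, and hence $\int u^p\omega^pF^2\le CW$. If $0\le\chi\le1$ and $|t\chi'(t)|\le2$, then $|\nabla\chi(V)|\le2\eps\omega$, and so
\begin{equation}\label{cut}
\E(\chi(V)F)\le C\eps W.
\end{equation}

Let $V_0\le V_1/2$. Take $\chi=1$ on $[0,V_0]$ and $\chi=0$ on $[2V_0,\infty)$, and set $G=u^{p/2}\chi(V)F$. Lemma \ref{tail}, \eqref{cacc} and \eqref{cut} yield
\[
\int VG^2\le CV_0^{\theta_0}E(G)\le CV_0^{\theta_0}\Big(\int VG^2+\eps W\Big).
\]
We fix $V_0$ so small that the first term is absorbed. Then $\int_{\{V\le V_0\}}Vu^pF^2\le C\eps W\le W/2$ for $\eps_0$ small.

Now take $\chi=0$ on $[0,V_0/2]$ and $\chi=1$ on $[V_0,\infty)$, and set $f=\chi(V)F$. This function is nontrivial, vanishes on $\{u\le v\}\cup\{V\le V_0/2\}$, and satisfies
\begin{equation}\label{f}
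\E(f)\le C\eps\int u^pf^2.
\end{equation}

\smallskip\noindent\emph{Part 4: regularization.} Cover $\Omega$ by balls $B_j=B_{r_j}(x_j)$ with $r_j=d(x_j)/100$, such that the balls $7B_j$ have bounded overlap. Let $\{\eta_j\}$ be a partition of unity with $\operatorname{supp}\eta_j\subset2B_j$ and $|\nabla\eta_j|\le C/r_j$. Write $j\sim k$ if $2B_j\cap2B_k\ne\emptyset$. In that case $r_j$ and $r_k$ are comparable and $B_j\subset7B_k$. By Harnack's inequality, $u$ is comparable to $u(x_j)$ on $7B_j$.

For a constant $K=K(N)$ to be chosen, set
\[
o_j^2=\fint_{7B_j}|f-f_{7B_j}|^2,\qquad f_j=(f_{7B_j}-Ko_j)_+,\qquad g=\sum_j\eta_jf_j^{2/p}.
\]
Either $f\equiv0$ on $7B_j$, or Lemma \ref{poinc} applies there. Therefore
\begin{equation}\label{osc}
\sum_ju(x_j)^p\,r_j^{N-p}\,o_j^2\le C\,\E(f).
\end{equation}
Let $\hat f_j$ and $\check f_j$ be the largest and the smallest of the numbers $f_k$ with $k\sim j$, and let $O_j=\sum_{k\sim j}o_k$. Then $\hat f_j-\check f_j\le CO_j$. On $B_j$ we have $\check f_j^{\,2}\le g^p\le\hat f_j^{\,2}$ and, since $2/p<1$,
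\[
|\nabla g|\le Cr_j^{-1}\,\hat f_j^{\,2/p-1}(\hat f_j-\check f_j)\le Cr_j^{-1}\hat f_j^{\,2/p}.
\]
As $\omega\le C/r_j$ on $B_j$, it follows that
\[
\D(g\nabla u,u\nabla g)\le Cu^pr_j^{-p}O_j^2\ \text{ on }B_j,\qquad\fint_{B_j}f^2\le C\big(\inf_{B_j}g^p+O_j^2\big).
\]
Summing over $j$ and using \eqref{osc} and $r_j\le C$, we find that $w=ug$ satisfies
\[
\int\D(g\nabla u,u\nabla g)\le C\,\E(f),\qquad\int u^pf^2\le C\int w^p+C\,\E(f).
\]
In particular $u\nabla g\in L^p$, and $w\in W^{1,p}_0(\Omega)$ because $0\le w\le u$. For $\eps_0$ small, \eqref{f} and the equality in \eqref{pic} give $w\not\equiv0$ and $\RQ(w)\le\Lambda+C\eps$.

Exchanging $u$ and $v$ we obtain $\tilde f$, $\tilde f_j$ and $\tilde w$, with $f\tilde f=0$. It remains to check that $w\tilde w=0$. Otherwise $f_j>0$ and $\tilde f_k>0$ for some $j\sim k$. By Chebyshev's inequality,
\[
|B_j|\le|\{f=0\}\cap7B_j|+|\{\tilde f=0\}\cap7B_k|\le K^{-2}(|7B_j|+|7B_k|),
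\]
which is false for $K=K(N)$ large.
\end{proof}

\section{Proofs of the uniqueness results}\label{s4}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda_1=1$ and
\[
0<\eps\le\frac{mp}{N}\,\frac{\gamma}{\log(1/\gamma)+C_*},
\]
where $C_*$ is large enough to ensure $\eps\le\min\{\eps_0,q_0-p\}$. Lemma \ref{entropy} gives $\lambda_{p,q}\le C$. By \eqref{Linf}, every positive extremal $U$ satisfies $\|U\|_\infty\le C$. Thus $u=\lambda_{p,q}^{1/\eps}U$ solves \eqref{LE}, and
\[
\|u\|_\infty^\eps\le e^{C\eps}\gamma^{-N\eps/(mp)}.
\]
If there are two positive extremals, Proposition \ref{key} gives
\[
\gamma\le\log\lambda_2\le\frac{N}{mp}\,\eps\,\big(\log(1/\gamma)+C\big).
\]
This is impossible if $C_*>C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
Existence is provided by the extremals. Let $\lambda_1=1$, so that $D\ge c$. Let $u$ be any solution, and let $\Lambda\ge1$ be the maximum of $V=u^\eps$, attained at $x_0$. The local estimates at the scale $\Lambda^{-1/p}$ give
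\[
|\nabla\log u|\le C(d^{-1}+\Lambda^{1/p}),\qquad d(x_0)\ge c\Lambda^{-1/p}.
\]

We first show that $\Lambda\le C$. Fix $R$ large. If $r=R\Lambda^{-1/p}\le c$, the Lipschitz condition provides a ball $B\subset\Omega$ of radius $cr$ whose points are joined to $x_0$ by paths of length at most $Cr$, along which $d\ge c\Lambda^{-1/p}$. Hence $V\ge\Lambda e^{-C\eps R}$ on $B$. On the other hand, \eqref{pic} gives $\inf_BV\le\lambda_1(B)\le C\Lambda R^{-p}$. For $R$ large and $\eps\le1/R$ this is a contradiction. So $\Lambda\le C$.

Consequently $|\nabla\log u|\le C/d$ and $d(x_0)\ge c$. By the Lipschitz condition, any $x\in\Omega$ is joined to $x_0$ by a path with $\int ds/d\le C(D+|\log d(x)|)$. Thus
\[
\log V\ge\log\Lambda-C\eps\,(D+|\log d|).
\]
Let $\varphi$ be the normalized first eigenfunction. By \eqref{pic} we have $\int V\varphi^p\le1$, so $\int\varphi^p\log V\le0$ by Jensen's inequality. Hardy's inequality gives $\int\varphi^p|\log d|\le C$. We conclude that $\log\Lambda\le C\eps D$. If there were two solutions, Proposition \ref{key} would give $\gamma\le C\eps D$.
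\end{proof}

\section{Optimality}\label{s5}

\subsection{A large room}
We write $x=(x_1,x'')$ and set
\[
Q_L=(-2L,0)\times(-L,L)^{N-1},\qquad Z_\tau=\{x_1\ge0,\ |x''|<\tau\}.
\]
For unbounded sets, $\lambda_1$, $\lambda_2$ and $\lambda_{p,q}$ are defined by the same infima as before.

\begin{lm}\label{room}
Let $0<\tau_0\le1/8$. For every large $L\in\mathbb N$ there is a set $A$, obtained from $Q_L\cup Z_\tau$ with $\tau\le\tau_0$ by removing finitely many disjoint closed balls contained in $Q_L$, such that:
\begin{itemize}
\item[(a)] $c\le\lambda_1(A)\le C$;
\item[(b)] $\lambda_2(A)\ge(1+cL^{-m})\lambda_1(A)$;
\item[(c)] if $w\in W^{1,p}_0(A)$ and $\RQ(w)\le(1+L^{-m})\lambda_1(A)$, then
\[
\|w\|_{q_0}\le CL^{-N(1/p-1/q_0)}\|w\|_p.
\]
\end{itemize}
The constants depend only on $N,p$. If $p\ge2$, then $\tau=\tau_0$ and the balls have radius $1/4$ and centers in $(\mathbb Z+\frac12)^N$.
\end{lm}

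\begin{proof}
\emph{Case $p<2$.} Since $p<N$, the nonlinear Cioranescu--Murat theorem \cite{AB} applies. It provides perforations of $Q_L$ by small balls whose Dirichlet integrals $\Gamma$-converge in $L^p$ to $\int|\nabla w|^p+\int|w|^p$ on $W^{1,p}_0(Q_L)$. Attach channels whose widths tend to zero fast enough. The resulting sets $A_n$ have the same $\Gamma$-limit, and sequences of bounded energy are precompact in $L^p\cap L^{q_0}$. Hence
\[
\lambda_1(A_n)\to1+\lambda_1(Q_L),\qquad\liminf\lambda_2(A_n)\ge1+\lambda_2(Q_L).
\]
Since $\lambda_i(Q_L)=c_iL^{-p}$ with $c_2>c_1$, we get (a) and (b) for $n$ large. A limit $w$ of normalized functions as in (c) satisfies $\|\nabla w\|_p\le C/L$. So (c) holds for $n$ large, by the Gagliardo--Nirenberg inequality.

\smallskip\noindent\emph{Case $p\ge2$.} Let $P$ be $\R^N$ minus all the balls described in the statement, and $A=(P\cap Q_L)\cup Z_\tau\subset P$. Let $\phi>0$ be the first periodic Dirichlet eigenfunction on $P$, with eigenvalue $\mu>0$, and let $\omega=|\nabla\log\phi|$. Then $\phi\in C^1(\overline P)$. By Hopf's Lemma, $\phi^p\omega^{p-2}$ is comparable to $\operatorname{dist}(\cdot,\partial P)^2$ near $\partial P$.

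Let $Y_j=j+[0,1]^N$ for $j\in\mathbb Z^N$. For a function $F$, let $F_j$ be its mean on $Y_j\cap P$, and set $e_j(F)=\int_{5Y_j\cap P}\phi^p\omega^{p-2}|\nabla F|^2$, the dilation being concentric. We have
\begin{equation}\label{cell}
\int_{Y_j\cap P}|F-F_j|^2+\sum_{|k-j|=1}|F_k-F_j|^2\le Ce_j(F).
\end{equation}
Indeed, away from the holes we apply Lemma \ref{poinc} along finitely many overlapping balls. Its proof is local and applies to $\phi$ with $V\equiv\mu$; for $p=2$ it is the usual Poincar\'e inequality. Near the holes we use $\int_0^rh^2\le C\int_0^rt^2|h'|^2+C\int_{r/2}^rh^2$ along the normals.

For $0\le w=\phi g\in W^{1,p}_0(A)$, put $\mathcal Q(w)=\int|\nabla w|^p-\mu\int w^p$, $F=g^{p/2}$ and $\D_j=\int_{Y_j\cap P}\D(g\nabla\phi,\phi\nabla g)$. By \eqref{pic},
\[
\sum_j\big(\D_j+e_j(F)\big)\le C\mathcal Q(w).
\]
If $\eta\in C^1_0(Q_L)$ and $0\le\eta\le1$, $|\nabla\eta|\le C/L$, the equality in \eqref{pic} gives $\mathcal Q(\phi\eta)\le CL^{N-2}$. Hence $\mu\le\lambda_1(A)\le\mu+CL^{-2}$, which proves (a).

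Let $w\ge0$ be as in (c), with $\|w\|_p=1$. Then $\mathcal Q(w)\le CL^{-2}$, and \eqref{cell} gives $\sum F_j^2\le C$. Since $w$ vanishes on the holes, Sobolev's inequality and \eqref{cell} give
\[
\|w\|_{L^{q_0}(Y_j)}^p\le C\int_{Y_j}|\nabla w|^p\le C\big(\D_j+e_j(F)+F_j^2\big).
\]
Set $r=2q_0/p$ and $\beta=N(1/2-1/r)<1$. By \eqref{cell} and the Gagliardo--Nirenberg inequality on $\mathbb Z^N$,
\[
\|w\|_{q_0}^p\le C\mathcal Q(w)+C\|(F_j)\|_{\ell^r}^2\le C\big(\mathcal Q(w)+\mathcal Q(w)^\beta\big)\le CL^{-2\beta}.
\]
This is (c). Moreover, $F$ vanishes on a fixed portion of $Y_j\cap P$ for each cell outside $Q_L$, so \eqref{cell} also gives $\int_{Z_\tau}w^p\le CL^{-2}$.

To prove (b), let $w_1,w_2\ge0$ satisfy
\[
w_1w_2=0,\qquad\|w_i\|_p^p=L^N,\qquad\RQ(w_i)\le(1+\delta L^{-2})\lambda_1(A),
\]
with $0<\delta\le1$. We must show that $\delta\ge c$. We know that $\int w_i^{q_0}\le CL^N$ and $\int_{Z_\tau}w_i^p\le CL^{N-2}$. By H\"older's inequality, there is a concentric cube $Q'\subset Q_L$, made of cells and at distance $cL$ from $\partial Q_L$, such that
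\[
\int_{Q'}w_i^p\ge\tfrac12L^N,\qquad\text{and therefore}\qquad|\{w_i\ge c\}\cap Q'|\ge cL^N.
\]
One of the two functions, say $w_1$, vanishes on at least half of $Q'\cap P$.

Take $\eta$ as above, with $\eta=1$ on $5Y_j$ for every $Y_j\subset Q'$. Put $y=\delta^{-1/p}w_1$, $z=\phi\eta$, $\zeta=(y^p+z^p)^{1/p}$ and $\xi=\nabla\log\zeta$. On $\{\zeta>0\}$,
\[
|\nabla y|^p+|\nabla z|^p-|\nabla\zeta|^p=\D(y\xi,\nabla y-y\xi)+\D(z\xi,\nabla z-z\xi).
\]
Since $\RQ(\zeta)\ge\lambda_1(A)\ge\mu$, the integral of the left-hand side is at most $CL^{N-2}$. Where $\eta=1$, the last term is at least $c\,\phi^p\omega^{p-2}|\nabla H|^2$, with $H=\log(\zeta/\phi)$. Thus $\sum_{Y_j\subset Q'}e_j(H)\le CL^{N-2}$.

Now $H=0$ on half of $Q'\cap P$. So \eqref{cell} and the discrete Poincar\'e inequality on a cube give $\int_{Q'\cap P}H^2\le CL^N$. But $pH\ge\log(1+c/\delta)$ on a subset of measure $cL^N$. Hence $\delta\ge c$.
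\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
\emph{Part 1: two rooms.} Put $\gamma_1=\gamma_0(1+\gamma_0)$. Let $L$ be the largest integer with $\gamma_1\le c_1L^{-m}$, where $c_1=c_1(N,p)$ is small. Let $A$ be given by Lemma \ref{room}, with $\tau_0=\tau_0(N,p)$ small.

Let $B$ be a cube of side $r$ with a half-infinite channel of the same radius $\tau$ attached at the center of a face. Then $\lambda_1(B)$ is continuous in $r$ and comparable to $r^{-p}$. Write $a_q=\lambda_{p,q}(A)$ and $b_q=\lambda_{p,q}(B)$; by interpolation, these are continuous in $q$. We choose $r\in[c,C]$ so that
\[
b_p=\frac{a_p}{1-\gamma_1}\le\lambda_2(A).
\]
Let $\Omega_T$ be the domain obtained by joining the two rooms with the portion $0\le x_1\le6T$ of the channel. For $p\ge2$ it belongs to $\mathcal L(M)$ with $M=M(N,p)$.

We need an estimate in the channel. Let $0\le w\in W^{1,p}_0$ satisfy $-\Delta_pw\le C_0w^{p-1}$, and let $g\ge0$ be bounded, Lipschitz and supported in the channel. Test with $wg^p$ and use Poincar\'e's inequality on the cross-sections. If $\tau_0$ is small in terms of $N,p,C_0$, we get
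\begin{equation}\label{channel}
\int|\nabla(wg)|^p+\int(wg)^p\le C\int w^p|\nabla g|^p.
\end{equation}
By \eqref{Linf}, a single $C_0=C_0(N,p)$ works for all the extremals and eigenfunctions used below.

\smallskip\noindent\emph{Part 2: the order of $a_q$ and $b_q$ is reversed.} Apply \eqref{channel} to the first eigenfunctions of bounded truncations of $B$, with $g$ the distance from the cube. Their first moments are uniformly bounded, so \eqref{moment} gives $b_q\le e^{C\eps}b_p$.

Let $w\in W^{1,p}_0(A)$ with $\|w\|_p=1$, and interpolate between $L^p$ and $L^{q_0}$. If $\RQ(w)\le(1+L^{-m})a_p$, property (c) gives $\|w\|_q^p\le e^{C\eps}L^{-N\eps/q}$. Otherwise, Sobolev's inequality gives $\|w\|_q^p\le(C\,\RQ(w))^{C\eps}$. Hence, for small $\eps$,
\[
a_q\ge a_p\,e^{-C\eps}\min\big\{L^{N\eps/q},(1+L^{-m})^{1/2}\big\}.
\]
Take $q_1=p+\eps$ with
\[
\eps=\frac{mp}{N}\,\frac{\gamma_0}{\log(1/\gamma_0)-C_*}.
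\]
As $\gamma_0\to0$ we have $m\log L=\log(1/\gamma_0)+O(1)$, $\gamma_0^2=o(\eps)$ and $\eps=o(\gamma_0)$. Therefore
\[
\frac{N\eps}{q_1}\log L\ge\gamma_0+(cC_*-C)\eps,\qquad\frac12\log(1+L^{-m})\ge2\gamma_0,
\]
while $\log(b_p/a_p)=\gamma_0+o(\eps)$. For $C_*=C_*(N,p)$ large, we obtain $a_{q_1}>b_{q_1}$.

\smallskip\noindent\emph{Part 3: a long channel.} We now fix $\gamma_0$ and let $T\to\infty$. Choose uniformly Lipschitz cutoffs of $x_1$ such that $\eta_A=1$ on $\{x_1\le2T\}$, $\eta_B=1$ on $\{x_1\ge4T\}$, and $\eta_A\eta_B=0$. By \eqref{channel}, if $w$ is a normalized extremal or a normalized nodal part of a second eigenfunction, then
\[
w=\eta_Aw+\eta_Bw+o(1)\qquad\text{in }W^{1,p}(\R^N).
\]
The two terms are admissible for $A$ and, after a translation, for $B$.

Suppose that $\lambda_2(\Omega_T)\le b_p-\delta$ along a sequence, for some $\delta>0$, and let $w_1,w_2$ be the nodal parts. Since $\|\nabla(\eta_Bw_i)\|_p^p\ge b_p\|\eta_Bw_i\|_p^p$, the norms $\|\eta_Aw_i\|_p$ stay away from zero, and $\RQ(\eta_Aw_i)\le b_p-\delta+o(1)$. This contradicts $\lambda_2(A)\ge b_p$. As $\limsup\lambda_1(\Omega_T)\le a_p$, we conclude that $\gamma(\Omega_T)\ge\gamma_0$ for $T$ large.

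Finally, suppose that $\overline q(\Omega_T)>q_1$ along a sequence. By compactness and uniqueness, the positive extremal $u_q$ depends continuously on $q\in[p,q_1]$. So does $\vartheta_T(q)=\int(\eta_Au_q)^q$. If $q_T\to q$ and $\vartheta_T(q_T)\to\vartheta$, the splitting above gives
\begin{equation}\label{split}
a_q\,\vartheta^{p/q}+b_q\,(1-\vartheta)^{p/q}\le\min\{a_q,b_q\}.
\end{equation}
Since $a_p<b_p$ and $a_{q_1}>b_{q_1}$, we get $\vartheta_T(p)\to1$ and $\vartheta_T(q_1)\to0$. Thus $\vartheta_T(q_T)=1/2$ for some $q_T$. But \eqref{split} is false for $\vartheta=1/2$, both for $q=p$ and for $q>p$. Hence $\overline q(\Omega_T)\le q_1$ for $T$ large. \qed

\subsection{Proof of Theorem \ref{counter}}
We now write $x=(x',x_N)$. Let $\alpha\in(0,1)$ be an interior H\"older exponent for gradients of solutions of $\Delta_pu\in L^\infty$. For $n$ large, set
\[
s=\frac1n,\qquad h=s^{\alpha/(1+\alpha)},\qquad\varrho=s^ph^{1-p}=h^{1+p/\alpha}.
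\]
Let $\Omega_n$ be the cube $(-1,1)^N$ minus the closed balls of radius $s/4$ centered at the points $(y',\pm h)$, with $y'\in\big(s(\mathbb Z+\frac12)\big)^{N-1}$. Thus two sieves enclose a thin chamber. It suffices to prove that
\begin{equation}\label{goal}
\overline q(\Omega_n)-p\le C\varrho\,h^{1-2/p},\qquad\gamma(\Omega_n)\ge c\varrho,\qquad\gamma(\Omega_n)\to0.
\end{equation}

\smallskip\noindent\emph{Part 1: a unique extremal is small in the chamber.} Suppose that $\lambda=\lambda_{p,q}(\Omega_n)$ is simple for some $q\in(p,q_0]$, with positive extremal $u$. Then $u$ is even in each variable, $c\le\lambda\le C$ and $u\le C$. Moreover, $-\Delta_pu\le Cu^{p-1}$ in $\R^N$.

Let $u_0$ be the maximum of $u$ on $\{|x_N|=h\}$. Comparison with functions of $x_N$ gives
\[
u\le(1+o(1))u_0\ \text{ on }\{|x_N|\le h\},\qquad u\le u_0+C(|x_N|-h)\ \text{ on }\{|x_N|\ge h\}.
\]
So $u\le u_1:=(1+o(1))u_0+Cs$ on $\{|x_N|\le h+8\sqrt N s\}$. The ball of radius $\sqrt Ns$ around a point where $u_0$ is attained contains a hole, on which $u_1-u=u_1$. The weak Harnack inequality for $u_1-u$ gives $u_1-u_0\ge(c-o(1))u_1$. Hence $u\le Cs$ on $\{|x_N|\le h\}$.

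Reflect $u$ oddly across the lateral faces and apply the $C^{1,\alpha}$ estimate at the scale $h$. On $\{|x_N|\le h/2\}$ we find, for $i<N$,
\begin{equation}\label{grad}
|\nabla u|\le\frac{Cs}h,\qquad\Big|\partial_iu(x)-\frac{u(x+se_i)-u(x)}{s}\Big|\le C\Big(\frac sh\Big)^{1+\alpha}=Cs.
\end{equation}

\smallskip\noindent\emph{Part 2: it is also flat.} Let $i<N$ and $0\le\tau\in(s/2)\mathbb Z$. The reflection across $\{x_i=\tau\}$ maps $\Omega_n\cap\{x_i>\tau\}$ into $\Omega_n$. The corresponding polarization of $u$ belongs to $W^{1,p}_0(\Omega_n)$ and has the same norms \cite{BS}, so it equals $u$. Thus, on $\{x_i>\tau\}$, the function $u$ does not exceed its reflection.

Composing two such reflections gives $u(x+se_i)\le u(x)$ for $x_i\ge0$. The difference quotients in \eqref{grad} therefore telescope when integrated in $x_i$. Let $\Pi_t$ be the section of the cube at height $x_N=t$. For $|t|\le h/2$ we obtain
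\[
\int_{\Pi_t}|\nabla_{x'}u|\le Cs,\qquad\text{and hence}\qquad\int_{\Pi_t}|\nabla_{x'}u|^p\le C\varrho.
\]
The maps $x\mapsto x+\delta\zeta(x_N)e_N$, with $\zeta\in C^1_0(-h/2,h/2)$ and $\delta$ small, preserve $\Omega_n$. By minimality, the quantity
\[
\int_{\Pi_t}\Big((p-1)|\nabla u|^p-p\,|\nabla u|^{p-2}|\nabla_{x'}u|^2+\frac pq\,\lambda u^q\Big)
\]
does not depend on $t\in(-h/2,h/2)$. At $t=0$ we have $\partial_Nu=0$, so it is at most $Cs^p$. Young's inequality then gives $\int_{\Pi_t}|\nabla u|^p\le C\varrho$.

Let $F=\max\{-1,\min\{1,2x_N/h\}\}$ and $g=1+\delta F$. The equality in \eqref{pic} and the definition of $\lambda$ give
\[
\lambda\int u^qg^p+\int\D(g\nabla u,u\nabla g)\ge\lambda\Big(\int u^qg^q\Big)^{p/q}.
\]
Here $\int u^qF=0$ and $\int u^qF^2\ge1/2$. Expanding to second order in $\delta$, we get
\[
\eps\le C\int u^2|\nabla u|^{p-2}|\nabla F|^2\le Cs^2h^{-1}\varrho^{1-2/p}=C\varrho\,h^{1-2/p}.
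\]
This proves the first claim in \eqref{goal}.

\smallskip\noindent\emph{Part 3: the gap.} Poincar\'e's inequality on cubes of side $s$ gives $\int_{\Pi_{\pm h}}|w|^p\le Cs^{p-1}\int|\nabla w|^p$ on $W^{1,p}_0(\Omega_n)$. So weak limits of bounded sequences vanish on $\Pi_0$. It follows that $\lambda_1(\Omega_n)$ and $\lambda_2(\Omega_n)$ both converge to the first eigenvalue of a half cube, and $\gamma(\Omega_n)\to0$.

Let $\varphi^\pm$ be the normalized first eigenfunctions of the two half cubes. The normalized first eigenfunction $\varphi$ of $\Omega_n$ is even in $x_N$. It therefore converges to $2^{-1/p}(\varphi^++\varphi^-)$, locally uniformly in each half cube.

Let $\Sigma=\{x'\in(-\frac14,\frac14)^{N-1}:\operatorname{dist}(x_1,s\mathbb Z)<s/8\}$, so that $|\Sigma|\ge c$. We claim that
\begin{equation}\label{low}
\varphi\ge c\big(s+(|x_N|-h)_+\big)\qquad\text{on }\Sigma\times[-\tfrac12,\tfrac12].
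\end{equation}
For $|x_N|\ge h+s$ and all $x'\in[-\frac12,\frac12]^{N-1}$, this follows from Hopf's barrier in balls of radius $1/4$. For the same $x'$, Harnack chains at the scale $s$ give $\varphi\ge cs$ at the points with $||x_N|-h|\le s$ whose distance from the holes is at least $s/8$. Finally, for $y'\in\Sigma$, we compare $\varphi$ in the cylinder $\{|x'-y'|<1/4,\ |x_N|<h-s\}$ with the $p$-subharmonic function
\[
cs\,\big(\tfrac34-16|x'-y'|^2+16(N+p)x_N^2\big).
\]
This proves \eqref{low}.

Suppose now that $\lambda_2(\Omega_n)-\lambda_1(\Omega_n)=o(\varrho)$ along a subsequence. The normalized nodal parts of a second eigenfunction converge to disjointly supported combinations of $\varphi^\pm$. So one of them, say $w$, converges to $\varphi^+$ weakly in $W^{1,p}$. Put $g=w/\varphi$. By \eqref{pic}, we have $\int\varphi^p|\nabla g|^p=o(\varrho)$.

By \eqref{low}, $\big(\int_{-1/2}^{1/2}\varphi^{-p/(p-1)}dx_N\big)^{p-1}\le C/\varrho$ for $x'\in\Sigma$. H\"older's inequality on vertical segments gives
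\[
\int_\Sigma\big|g(x',\tfrac12)-g(x',-\tfrac12)\big|^p\,dx'\le\frac C\varrho\int\varphi^p|\nabla g|^p\to0.
\]
However, by compactness of traces, $g(\cdot,\frac12)\to2^{1/p}$ and $g(\cdot,-\frac12)\to0$ in $L^p((-\frac14,\frac14)^{N-1})$. This contradiction completes the proof of \eqref{goal}. \qed

\appendix

\section{Proofs of the weighted inequalities}\label{sA}

\subsection{The differentiated equation}
Assume \eqref{H} and put $\ell=\log u$, so that
\begin{equation}\label{log}
\operatorname{div}(\omega^{p-2}\nabla\ell)=-V-(p-1)\omega^p.
\end{equation}
The field $|\nabla u|^{p-2}\nabla u$ belongs to $W^{1,2}_{\rm loc}$ by \cite[Theorem 2.1]{CM}, and its divergence is negative. Hence $|\{\omega=0\}|=0$. On the open set $\{\omega>0\}$ the function $\ell$ is smooth, and we define
\[
\nu=\frac{\nabla\ell}\omega,\qquad\mathcal A=\omega^{p-2}\big(\mathrm{Id}+(p-2)\,\nu\otimes\nu\big),\qquad T^2=|D^2\ell|^2-|\nabla\omega|^2.
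\]
At a given point, choose axes with $e_N=\nu$. Then $\nabla\omega=\nabla\ell_N$ and $T^2=\sum_{i<N}|\nabla\ell_i|^2$. Differentiating \eqref{log} with respect to $x_i$, multiplying by $\ell_i$ and summing, we get
\[
\omega\operatorname{div}(\mathcal A\nabla\omega)=\sum_{i<N}\mathcal A\nabla\ell_i\cdot\nabla\ell_i-\eps V\omega^2-p(p-1)\omega^{p-1}\nabla\ell\cdot\nabla\omega.
\]
Therefore
\begin{equation}\label{boch}
\operatorname{div}(\mathcal A\nabla\omega)\ge\omega^{p-3}T^2-CV\omega-C\omega^{p-1}|\nabla\omega|.
\end{equation}
In the same axes, the left-hand side of \eqref{log} is $\omega^{p-2}\big(\sum_{i<N}\ell_{ii}+(p-1)\ell_{NN}\big)$. This gives
\begin{equation}\label{kato}
V\le C\omega^{p-2}(T+|\nabla\omega|),\qquad|\nabla\omega|\le C(T+V\omega^{2-p}+\omega^2).
\end{equation}

\subsection{Proof of Lemma \ref{poinc}}
Let $\kappa=2(p-2)/(p-1)<2$. We claim that
\begin{equation}\label{neg}
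\fint_{B_\rho}\omega^{2-p}\le C\,d(x)^{p-2}\Big(\frac{d(x)}\rho\Big)^\kappa\qquad\text{for every ball }B_\rho\subset B.
\end{equation}
If $d(x)\le d_0/2$, this follows from Lemma \ref{omega}. Otherwise $d(x)$ is comparable to $1$, and on $2B$ we have $\omega\le C$ and $cV_0\le V\le C$.

Let $\zeta$ be a standard cutoff for $B_\rho\subset B_{2\rho}$, and let $\psi=\min\{(\omega-\delta)_+,s\}$ with $\delta,s>0$. Testing \eqref{boch} with $\psi\zeta^2$ gives
\[
\int_{\{\delta<\omega<\delta+s\}}\omega^{p-2}|\nabla\omega|^2\zeta^2+\int\psi\,\omega^{p-3}T^2\zeta^2\le C\int\psi\,\big(\rho^{-1}\omega^{p-2}|\nabla\omega|\zeta+\zeta^2\big).
\]
Taking $s$ large and using Young's inequality, we obtain $\int_{\{\omega>\delta\}}\omega^{p-2}|\nabla\omega|^2\zeta^2\le C\rho^{N-2}$. Consequently, for every $s$ the right-hand side is at most $Cs\rho^{N-2}$. Letting $\delta\to0$ and using the first inequality in \eqref{kato},
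\[
\int_{B_\rho\cap\{\omega<s\}}\omega^{2-p}\le C\int_{B_\rho\cap\{0<\omega<s\}}\omega^{p-2}(|\nabla\omega|^2+T^2)\le Cs\rho^{N-2}.
\]
The mean in \eqref{neg} is thus at most $Cs\rho^{-2}+s^{2-p}$. The choice $s=\rho^{2/(p-1)}$ proves the claim.

For $y\in B$, let $B^k(y)=y+2^{-k}(B-y)\subset B$. At Lebesgue points, the $L^1$ Poincar\'e inequality and \eqref{neg} give
\[
|f(y)-f_B|\le C\sum_{k\ge0}2^{-k}r\fint_{B^k(y)}|\nabla f|\le C\,d(x)^{p/2}\sum_{k\ge0}2^{-k(1-\kappa/2)}\Big(\fint_{B^k(y)}\omega^{p-2}|\nabla f|^2\Big)^{1/2}.
\]
We conclude by taking the $L^2(B)$ norm in $y$, using Minkowski's inequality and Fubini's Theorem. \qed

\subsection{Proof of Lemma \ref{tail}}
By Lemma \ref{omega}, $\int_{\{d\le d_0\}}(1+\omega^{p-2})G^2\le CE(G)$. After multiplying by a cutoff in $d$, we may therefore assume that $G$ is supported in $\{d\ge d_0/2\}$, where $\omega\le C$. Next we use a dyadic partition $\sum_k\chi_k(V)^2=1$. Since $|\nabla\chi_k(V)|\le C\omega$, we have $\sum_kE(\chi_k(V)G)\le CE(G)$. So we may also assume that $\mu/4\le V\le\mu$ on the support of $G$, for some $\mu\le4V_1$.

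By \eqref{boch}, the second inequality in \eqref{kato} and Young's inequality, there is $c_0=c_0(N,p)\in(0,1)$ such that
\begin{equation}\label{boch2}
\operatorname{div}(\mathcal A\nabla\omega)\ge c_0\,\omega^{p-3}|\nabla\omega|^2-CV^2\omega^{1-p}-C\omega^{p+1}\qquad\text{on }\{\omega>0\}.
\end{equation}
Set $\theta=c_0/(2(p-1))$, $a=p-1-\theta$ and $s=(K\mu)^{1/(p-1)}$. The constant $K\ge1$ is chosen below, and $V_1$ is then taken so small that $Ks^{1-\theta}\le1$. Write $E=E(G)$ and
\[
I=\int_{\{\omega>s\}}\omega^{a-2}|\nabla\omega|^2G^2,\qquad J=\int\max\{\omega,s\}^aG^2.
\]
Both are finite, and $\int\omega^a|\nabla G|^2\le CE$ because $a\ge p-2$.

Test \eqref{boch2} with $\psi(\omega)G^2$, where $\psi(\omega)=(\omega-s)_+\omega^{-1-\theta}$. For $\omega>s$ we have $\psi'=\omega^{-2-\theta}(s-\theta(\omega-s))$. By the choice of $\theta$,
\[
\psi'\,\mathcal A\nabla\omega\cdot\nabla\omega+c_0\,\psi\,\omega^{p-3}|\nabla\omega|^2\ge\frac{c_0}2\,\omega^{a-2}|\nabla\omega|^2.
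\]
On this set we also have $\psi\le\omega^{-\theta}$ and $V^2\omega^{1-p-\theta}\le K^{-2}\omega^a$. Young's inequality yields
\begin{equation}\label{I}
I\le CE+CK^{-2}J.
\end{equation}
The Poincar\'e inequality in $W^{1,2}_0(\Omega)$, applied to $(\omega^{a/2}-s^{a/2})_+G$, gives
\begin{equation}\label{J1}
\int_{\{\omega>2s\}}\omega^aG^2\le C(I+E).
\end{equation}

Finally, test \eqref{log} with $\chi(\omega)^2G^2$, where $\chi=1$ on $[0,2s]$, $\chi=0$ on $[3s,\infty)$ and $|\chi'|\le1/s$. We get
\[
\frac\mu4\int\chi^2G^2\le2\int\omega^{p-1}\chi^2|G||\nabla G|+Cs^{p-2}\int_{\{2s<\omega<3s\}}|\nabla\omega|\,G^2.
\]
The first term on the right is at most $\frac\mu8\int\chi^2G^2+CKsE$. By the Cauchy--Schwarz inequality and \eqref{J1}, the second is at most $Cs^\theta(I+E)$. Since $Ks\le s^\theta$ and $s^a=K\mu s^{-\theta}$, we obtain
\[
s^a\int_{\{\omega\le2s\}}G^2\le CK(I+E).
\]
Together with \eqref{J1} and \eqref{I}, this gives $J\le CKE+CK^{-1}J$. We fix $K$ large and conclude that
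\[
\mu^{1-\theta/(p-1)}\int G^2\le J\le CE.
\]
The lemma follows with $\theta_0=\theta/(p-1)$. \qed

\end{document}
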